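# Determinantal strata in low dimension: artinian algebras, points and curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleppe computed the dimension of the stratum of standard determinantal algebras, and showed that its closure is a generically smooth component, assuming that certain Ext groups vanish. For artinian algebras, points and curves these hypotheses have mostly been checked example by example. We replace them by numerical conditions. We determine the dimension of every stratum of positive Krull dimension, and of every artinian stratum whose matrix has entries of positive degree. We prove that determinantal curves with entries of degree at least two fill a generically smooth component of the Hilbert scheme, in every codimension and characteristic. In characteristic zero we decide the same question for points and artinian algebras of codimension $c$ with entries of one degree $e\ge2$, for all matrix sizes and all but finitely many pairs $(c,e)$.

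## 1. Introduction

Let $k$ be an algebraically closed field, $R=k[x_1,\dots,x_N]$ and $\mathfrak m=(x_1,\dots,x_N)$. A *type* is a pair of integer sequences $\theta=(b_1\le\dots\le b_t;\ a_1\le\dots\le a_m)$. A matrix of type $\theta$ is a graded map
$$\varphi:G=\bigoplus_{j=1}^mR(-a_j)\longrightarrow F=\bigoplus_{i=1}^tR(-b_i).$$
Put
$$c=m-t+1,\quad d=N-c,\quad I=I_t(\varphi),\quad A=R/I,\quad M=\operatorname{coker}\varphi .$$
The matrix is *standard* if $I$ has height $c$; then $\dim A=d$. So $d=0,1,2$ correspond to artinian algebras, points and curves.

The algebras $A$ given by standard matrices of type $\theta$ form an irreducible subset $W$ of the scheme $\operatorname{GradAlg}(H)$ of graded quotients of $R$ with their Hilbert function. The tangent space of this scheme at $A$ is $\operatorname{Hom}_R(I,A)_0$. In [K18], $W$ is written $W_s(\underline b;\underline a)$, our $a_j$ is $a_{j-1}$, and $N=n+1$.

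We call a type

- *admissible* if $a_i>b_i$ for all $i\le\min(t,m)$;
- *strict* if it is admissible and $a_i>b_{i+1}$ for all $i<t$;
- *linear* if all $a_j-b_i$ equal $1$.

A type with $a_1>b_t$ is strict. The expected dimension of $W$ is
$$\lambda=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1 .$$
It depends only on $\theta$ and $N$, and is written $\lambda_c+K_3+\dots+K_c$ in [K18, Theorem 3.4].

If $W\neq\emptyset$, then $a_i\ge b_i$ for all $i$, and cancelling a pair $a_i=b_i$ changes neither $\overline W$ nor $\lambda$. Conversely, a general matrix of admissible type is standard when $d\ge0$ [K18, Propositions 2.1 and 5.1]. So it suffices to study admissible types.

### Previous results

Consider the conditions
$$\mathrm{(H0)}\ \operatorname{Hom}_A(M,M)_0=k,\qquad \mathrm{(H1)}\ \operatorname{Ext}^1_A(M,M)_0=0,\qquad \mathrm{(H2)}\ \operatorname{Ext}^2_A(M,M)_0=0 .$$
We use the following main results of Kleppe [K18, Theorems 3.5, 4.1 and 4.6], valid for a standard matrix with $t,c\ge2$.

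**(K1)** If (H0) and (H1) hold, then $\dim W=\lambda$. Moreover, the map $\operatorname{Ext}^1_R(M,M)_0\to\operatorname{Hom}_R(I,A)_0$ given by differentiating the minors is injective.

**(K2)** If (H2) also holds, then $\operatorname{GradAlg}(H)$ is smooth of dimension $\lambda$ at $A$, $\overline W$ is a component, and every deformation of $A$ comes from deforming $\varphi$. For $d\ge2$ the same holds for the Hilbert scheme.

The case $c=2$ is settled ([El], [K18, Theorem 4.15]). For $c\ge3$, the best unconditional results I know are the following; see also [KM23].

- For $d\ge2$ and $a_i\ge b_{i+1}$, one has $\dim W=\lambda$. If moreover $d\ge3$, then $\overline W$ is a generically smooth component. This is due to Kleppe [K14] and Faenzi–Fania [FF], after [KMMNP, KM05, KM11].
- For $d=1$, one has $\dim W=\lambda$ if $a_1>b_t$ and $a_m>a_{t-1}$ ([KM11, Theorem 3.2], [K18, Theorem 6.1]). This excludes all matrices with entries of one degree. The linear $2\times(c+1)$ matrices were the only known counterexamples to the formula [K18, Remark 2.7].
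- For $d=0$, the hypotheses were checked by computer in examples. Kleppe observed that for $a_1>b_t$, (H0) and (H1) seem to fail only when the matrix is linear outside one column [K18, §4].
- For $d\le2$, the known criteria for $\overline W$ to be a component assume either Ext conditions or that the last column has sufficiently large degree compared with earlier ones [KM05, KM11, K11, K18].

### New results

In all three theorems $t\ge2$ and $c\ge3$. Theorems A and B hold in every characteristic.

**Theorem A.** *Let $\theta$ be admissible.*

1. *Let $d\ge1$. Then (H0) and (H1) hold for general $\varphi$, and $\dim W=\lambda$, with one exception. If $d=1$, $t=2$ and $\theta$ is linear, then $\dim W=c(c+1)=\lambda-(c-2)$.*
2. *Let $d=0$ and let $\theta$ be strict. If $a_{m-1}-b_1\ge2$, then (H0) and (H1) hold for general $\varphi$, and $\dim W=\lambda$. Otherwise $\theta=(0^t;1^{m-1},a)$ up to a shift, $\dim W<\lambda$, and*
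$$\dim W=\begin{cases}0&a=1,\\ c(c-1)&a\ge2,\ t=2,\\ tc(m-1)-t^2-(m-1)^2+1&a\ge2,\ t\ge3.\end{cases}$$

Part 1 solves the dimension problem for all standard determinantal subschemes of projective space. In particular it settles the remaining, zero-dimensional, range of [KM11, Conjecture 4.1]. Part 2 proves Kleppe's observation, with one correction: the linear artinian case is also an exception.

**Theorem B.** *Let $d=2$ and $a_1\ge b_t+2$. Then (H0), (H1) and (H2) hold for general $\varphi$. Hence $\overline W$ is a generically smooth component, of dimension $\lambda$, of the Hilbert scheme of curves in $\mathbb P^{c+1}$.*

The constant $2$ cannot be lowered, since $(0,0;1,\dots,1,2)$ does not give a component [K11, Example 4.1].

**Theorem C.** *Let $\theta=(0^t;e^m)$ with $e\ge2$, and let $d\in\{0,1\}$.*

1. *If $(c,d)=(3,0)$, then $\overline W$ is never a generically smooth component of $\operatorname{GradAlg}(H)$. With $\rho=t(t+2)$, every $A\in W$ satisfies*
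$$\dim\operatorname{Hom}_R(I,A)_0-\dim W\ \ge\ (\rho-3)\left(\tfrac34\rho(e-1)-1\right)>0 .$$
2. *Let $\operatorname{char}k=0$ and $(c,d)\ne(3,0)$. There is an absolute constant $e_0$ such that, if $c\ge18$ or $e\ge e_0$, then $\overline W$ is a generically smooth component of $\operatorname{GradAlg}(H)$ of dimension $\lambda$, for every $t$.*

For $d\le1$ we do not settle the component question for unequal degrees, or for the finitely many pairs $(c,e)$ left by Theorem C.

The proofs use duality to turn the hypotheses into bounds on the top degrees of three modules. We prove those bounds by making one column divisible by a linear form. This adapts Hirschowitz's Horace method [Hi], and the specialization is the one familiar from basic double linkage (compare [KMMNP]).

## 2. Reduction to three modules

Put
$$\ell=\sum a_j-\sum b_i,\qquad \sigma=\ell-N .$$
Let $y_1,\dots,y_t$ be the basis of $F$ and $\epsilon_1,\dots,\epsilon_m$ that of $G$. We write $S^p$ for symmetric powers. For any matrix $\varphi$, standard or not, define
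$$U^q(\varphi)=M^{\otimes q}\otimes R/I_{t-1}(\varphi),\qquad V^r(\varphi)=\textstyle\bigwedge^2M\otimes M^{\otimes r}\qquad(q,r\ge0).$$

To define the third module, let $S=\operatorname{Sym}_RF$. Let $K=\bigwedge G\otimes S$ be the Koszul complex with $\partial\epsilon_j=\varphi(\epsilon_j)\in F\subset S$. Its strand $K^p$ has terms $\bigwedge^iG\otimes S^{p-i}F$, and $H_0(K^p)=S^pM$. For $p\ge1$ put $D^p=K^1\otimes_RK^p$. Thus
$$D^p_0=F\otimes S^pF,\qquad D^p_1=(G\otimes S^pF)\oplus(F\otimes G\otimes S^{p-1}F).$$
The algebra $K$ acts on $\bigoplus D^p$ through the second factor.

For a set $J$ of $t$ columns, let $\Delta_J$ be the corresponding minor and $\kappa_J:F\to G$ the adjugate. Then $\varphi\kappa_J=\Delta_J\cdot\mathrm{id}$, and $\kappa_J\varphi(\epsilon_j)=\Delta_J\epsilon_j$ for $j\in J$. For $y,y'\in F$, the element
$$\gamma_J(y,y')=\kappa_J(y)\otimes y'-y\otimes\kappa_J(y')$$
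is a cycle. We call linear combinations of the $\gamma_J(y,y')h$, with $h\in S^{p-1}F$, *Cramer cycles*, and set
$$T^p(\varphi)=H_1(D^p)/(\text{Cramer cycles}).$$

**Lemma 2.1.** *Let $\varphi$ be standard and $c\ge3$. Put $E=\ker(M\otimes S^{c-2}M\to S^{c-1}M)$. Then $E$ is a quotient of $V^{c-3}(\varphi)$, and the following hold.*

*(a) Suppose $d\ge1$ and $\bigwedge^2M$ has finite length. Then $\operatorname{Hom}_A(M,M)\cong A$, $\operatorname{Ext}^i_A(M,M)=0$ for $0<i<d$, and $\operatorname{Ext}^d_A(M,M)_\nu\cong(E_{\sigma-\nu})^*$.*

*(b) Suppose $d=0$. Then $\dim\operatorname{Hom}_A(M,M)_\nu=\dim A_\nu+\dim E_{\sigma-\nu}$, and $\operatorname{Ext}^1_A(M,M)_\nu$ is dual to a quotient of $T^{c-2}(\varphi)_{\sigma-\nu}$.*

*Proof.* The natural map $\bigwedge^2M\otimes S^{c-3}M\to E$ is onto, which gives the first claim.

Put $L=S^{c-2}M$. The Eagon–Northcott and Buchsbaum–Rim resolutions and their duals [Ei, §A2.6] show that $A$ and $M$ are Cohen–Macaulay of dimension $d$, with
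$$\omega_A\cong S^{c-1}M(\sigma),\qquad \operatorname{Hom}_A(M,\omega_A)\cong L(\sigma).$$
By duality for maximal Cohen–Macaulay modules and adjunction,
$$\mathbf R\!\operatorname{Hom}_A(M,M)\simeq\mathbf R\!\operatorname{Hom}_A(M\otimes_A^{\mathbf L}L(\sigma),\omega_A).\tag{1}$$
For a module $X$ of finite length, $\operatorname{Ext}^i_A(X,\omega_A)$ is zero for $i\neq d$, and is the graded dual of $X$ for $i=d$.

(a) Away from $\mathfrak m$ the module $M$ is locally cyclic. Its zeroth Fitting ideal is $I$, so it is locally isomorphic to $A$ there. Hence $E$ and all $\operatorname{Tor}^A_j(M,L)$ with $j>0$ have finite length. By (1),
$$\operatorname{Ext}^i_A(M,M)\cong\operatorname{Ext}^i_A(M\otimes L(\sigma),\omega_A)\quad\text{for }i\le d.$$
Now apply $\operatorname{Hom}_A(-,\omega_A)$ to $0\to E(\sigma)\to M\otimes L(\sigma)\to\omega_A\to0$.

(b) By (1), $\operatorname{Ext}^i_A(M,M)_\nu$ is dual to $\operatorname{Tor}_i^A(M,L)_{\sigma-\nu}$. For $i=0$ this gives the first statement. For $i=1$ we have surjections
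$$H_1(D^{c-2})\to\ker(G\otimes L\to F\otimes L)\to\operatorname{Tor}^A_1(M,L).$$
The first is onto because the cone of $K^{c-2}\to L$ has homology only in degrees $\ge2$. The second is onto because $\varphi\otimes A$ presents $M$ over $A$. The second map kills each $\kappa_J(y)\otimes l$, since $\kappa_J(y)$ lies in the kernel of $\varphi\otimes A$. So the composite kills the Cramer cycles. ∎

## 3. Specializing a column

In the next two lemmas, $\epsilon$ is the basis vector of a distinguished column, of degree $a$. The other columns form a matrix $\varphi':G'\to F$ with cokernel $M'$.

**Lemma 3.1.** *Let $x$ be a nonzero linear form and $s\in F_{a-1}$. Put $\varphi=[\varphi',xs]$ and $\varphi^-=[\varphi',s]$. Let $\bar\varphi'$ be the reduction of $\varphi'$ to $R/(x)$.*

*(a) For $X=U^q$ or $V^r$ there is an exact sequence $X(\varphi^-)(-1)\to X(\varphi)\to X(\bar\varphi')\to0$.*

*(b) If $T^p(\varphi^-)_{\nu-1}$, $T^p(\bar\varphi')_\nu$ and $U^{p-1}(\bar\varphi')_{\nu-2a+1}$ vanish, then $T^p(\varphi)_\nu=0$.*

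*Proof.* (a) We have $xs=0$ in $M$ and $xI_{t-1}(\varphi^-)\subset I_{t-1}(\varphi)$. So $x$ kills the kernel of the surjection $X(\varphi)\to X(\varphi^-)$. Thus multiplication by $x$ on $X(\varphi)$ factors through $X(\varphi^-)$. Its cokernel is $X(\bar\varphi')$.

(b) Identify the underlying modules of $D^p(\varphi)$ and $D^p(\varphi^-)$, and write $\partial$ and $\partial^-$ for the differentials. Let $\alpha:D^p_1\to D^p_1$ multiply the terms not containing $\epsilon$ by $x$, and fix the terms containing $\epsilon$. Then $\partial\alpha=x\partial^-$.

Let $z$ be a $\partial$-cycle of degree $\nu$. Its part without $\epsilon$ reduces modulo $x$ to a cycle for $\bar\varphi'$. Since $T^p(\bar\varphi')_\nu=0$, we may subtract boundaries and Cramer cycles of $\varphi'$ to make this part divisible by $x$. Then $z=\alpha(z^-)$, where $z^-$ is a $\partial^-$-cycle of degree $\nu-1$. By hypothesis, $z^-$ is a sum of boundaries and Cramer cycles for $\varphi^-$. We compute their images under $\alpha$.

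If $J$ omits the distinguished column, then $\alpha(\gamma_J^-)=x\gamma_J$. If $J$ contains it, write
$$\kappa_J^-(y)=\delta\epsilon+g,\qquad g\in G'.$$
Then $\kappa_J(y)=\delta\epsilon+xg$, so $\alpha(\gamma^-_J)=\gamma_J$.

For a basis element $w$ of $D^p_2$, we have $\alpha\partial^-w=x\partial w$ if $w$ does not contain $\epsilon$, and $\alpha\partial^-w=\partial w$ if it contains $\epsilon$ once. The remaining basis elements are $w=\epsilon\otimes\epsilon h$. For these,
$$\alpha\partial^-w=\eta h,\qquad\text{where }\eta=s\otimes\epsilon-\epsilon\otimes s .$$
So in $T^p(\varphi)$ the class of $z$ equals that of $\eta h$, for some $h\in(S^{p-1}F)_{\nu-2a+1}$.

The class of $\eta$ is killed by $x$, since $x\eta=\partial(\epsilon\otimes\epsilon)$. It is killed by $\varphi(G)\subset S$, which acts null-homotopically.

It is also killed by $I_{t-1}(\varphi')$. Indeed, with the notation above, $\kappa_J(s)=\Delta_J^-\epsilon$ and $\Delta^-_Jy=\delta s+\varphi(g)$. Hence
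$$\gamma_J(y,s)=(\delta\epsilon+xg)\otimes s-(\delta s+\varphi(g))\otimes\epsilon=-\delta\eta-\partial(g\otimes\epsilon).$$
Up to sign, every $(t-1)$-minor of $\varphi'$ occurs as such a $\delta$.

So the class of $\eta h$ depends only on the image of $h$ in $S^{p-1}M'\otimes R/(x,I_{t-1}(\varphi'))$. This module is a quotient of $U^{p-1}(\bar\varphi')$, so it vanishes in the degree of $h$. ∎

**Lemma 3.2.** *Let $\varphi=[\varphi',s]$ with $s\in F_a$. Suppose that multiplication by $s$ is injective from $S^pM'$ to $S^{p+1}M'$. If $T^p(\varphi')_\nu=0$ and $U^p(\varphi')_{\nu-a}=0$, then $T^p(\varphi)_\nu=0$.*

*Proof.* Write a cycle of degree $\nu$ as
$$z=z'+\epsilon\otimes h+\sum y_i\otimes\epsilon h_i,$$
where $z'$ does not contain $\epsilon$. Put $w=\sum y_i\otimes h_i$.

Consider the boundaries of elements $g\otimes\epsilon h'$ and $y\otimes(g\wedge\epsilon)h''$ with $g\in G'$. They change $w$ by an arbitrary element of the kernel of $F\otimes S^{p-1}F\to M'\otimes S^{p-1}M'$. The Cramer cycles involving $\epsilon$ change $w$ by an arbitrary element of $I_{t-1}(\varphi')F\otimes S^{p-1}F$. Since $U^p(\varphi')_{\nu-a}=0$, we may therefore assume $w=0$.

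Now $\partial z'+s\otimes h=0$, so $sh=0$ in $S^{p+1}M'$. Hence $h=\partial\xi$ for some $\xi\in K_1^p(\varphi')$. Then $z+\partial(\epsilon\otimes\xi)=z'+s\otimes\xi$ is a cycle for $\varphi'$, and its class is zero. ∎

### The recursion

Fix $d\in\{1,2\}$. We now allow all types with $t\ge1$ and $c\ge0$, always in $N=c+d$ variables. We *normalize* types by a common shift so that $b_t=0$.

Let $X$ be one of $U^q,V^r,T^p$. Each $X(\varphi)_\nu$ is the homology of a complex of finite-dimensional spaces whose maps depend polynomially on $\varphi$. So its vanishing is an open condition on the space of *all* matrices of type $\theta$, and one example proves it for general $\varphi$.

Let $\operatorname{top}X$ be the supremum of the $\nu$ such that $X(\varphi)_\nu\neq0$ for general $\varphi$. Define
$$u=\sup_{q\ge\max(0,c-1)}\operatorname{top}U^q-\sigma,\qquad v=\sup_{r\ge\max(0,c-3)}\operatorname{top}V^r-\sigma,\qquad \tau=\sup_{p\ge\max(1,c-1)}\operatorname{top}T^p-\sigma .$$

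Since $M$ is generated in degrees $\le0$, we have $v\le\operatorname{top}\bigwedge^2M-\sigma$, with equality if $c\le3$. If $v<\infty$, then $\bigwedge^2M$ has finite length for general $\varphi$, because it has the same support as $V^r$.

For an admissible type with $t=1$, all three invariants are $-\infty$. This is clear for $u$ and $v$. For $\tau$, the quotient of $D_1^p$ by the Cramer cycles is $G$. The entries of $\varphi$ form a regular sequence, and their Koszul relations are boundaries. We use this base case without further mention.

Suppose $t\ge2$, $c\ge1$ and $a_j\ge1$. We form three new types, reordering when necessary:

- $\theta^-$: replace $a_j$ by $a_j-1$;
- $\theta'$: delete $a_j$;
- $\theta''$: delete $a_j$ and $b_t$, then add $\beta=-b_{t-1}\ge0$ to all entries.

Their invariants carry the same decorations. If $\theta$ is admissible, or strict, so are $\theta'$ and $\theta''$.

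We have $\sigma^-=\sigma-1$ and $\sigma'=\sigma-a_j+1$. So Lemma 3.1 gives the inequalities for **lowering column $j$**:
$$u\le\max(u^-,u'+1-a_j),\quad v\le\max(v^-,v'+1-a_j),\quad \tau\le\max(\tau^-,\tau'+1-a_j,u'+a_j).\tag{L}$$

Repeat this until the column has degree $0$, and then specialize to a block matrix $\varphi''\oplus(1)$. Its modules $U^q$ and $V^r$ are those of $\varphi''$. Its $T^p$ is a quotient of that of $\varphi''$, because the inclusion of the complexes $D^p$ is a quasi-isomorphism that takes Cramer cycles to Cramer cycles.

Normalizing $\varphi''$ raises $\sigma$ by $(c-1)\beta$. It raises the degrees of $U^q$, $V^r$, $T^p$ by $q\beta$, $(r+2)\beta$, $(p+1)\beta$ respectively. We obtain the inequalities for **removing column $j$**:
$$\begin{aligned}u&\le\max(u'',u'),\\ v&\le\max\big(v''-\max(0,3-c)\beta,\ v'\big),\\ \tau&\le\max\big(\tau''-\max(1,3-c)\beta,\ \tau',\ u'+a_j\big).\end{aligned}\tag{R}$$

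## 4. Bounds for $d=1$

In this section $d=1$, and all types are normalized and admissible.

**Lemma 4.1.** *Let $c=0$ and $t\ge2$. Then $u\le0$, $v\le0$ and $\tau\le a_m$. If $t\ge3$, then $v\le-1$ and $\tau\le a_m-1$. If $\theta$ is strict and $b_1<0$, then $u\le-1$ and $\tau\le a_m-1$.*

*Proof.* Here $R=k[x]$ and $\sigma=\ell-1$. Take $\varphi(\epsilon_i)=x^{n_i}y_i$ with $n_i=a_i-b_i\ge1$. Then $\sum n_i=\ell$. Put $n=\max n_i$.

The modules $U^q$ and $V^r$ are generated in degrees $\le0$. They are killed by $x^{\sum n_i}$ and by $x^n$ respectively.

The complex $D^p$ splits into shifted Koszul complexes on sequences of powers $x^{n_i}$. The first homology of such a complex is killed by $x^n$. It is generated in the degrees of basis elements of $D^p_1$, which are at most $a_m$. Hence
$$u\le\sum n_i-\ell,\qquad v\le n-\ell,\qquad\tau\le a_m+n-\ell .$$
This proves the first two assertions, since $n<\ell$ when $t\ge3$.

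If $\theta$ is strict, take instead $\varphi(\epsilon_i)=x^{n_i}y_{i+1}$ with $n_i=a_i-b_{i+1}$. The same bounds hold, and now $n\le\sum n_i=\ell+b_1$. ∎

**Proposition 4.2.** *One always has $u\le0$, $v\le0$ and $\tau\le a_m$.*

*Proof.* Use induction on $m$, starting from $t=1$ or $c=0$. If $c\ge1$, then $a_m\ge1$, and we remove the last column. The column degrees of $\theta''$ are at most $a_m+\beta$, so (R) gives all three bounds. ∎

**Proposition 4.3.** *One has $v\le-1$ if $t\ge3$. The same holds if $t=2$, $c\ge1$ and $\theta$ is not linear.*

*Proof.* *The case $t=2$.* Here $m=N$ and $\bigwedge^2M=(R/I_1(\varphi))(-b_1)$. The entries in positions $(1,1),(2,2),\dots,(2,m)$ define an artinian complete intersection of socle degree $\sigma$. This suffices if $b_1<0$.

If $b_1=0$, then $a_m\ge2$ and $m\ge2$, so $a_1\le\sum(a_j-1)=\sigma$. A general entry in position $(2,1)$ is therefore nonzero in the complete intersection. The ideal it generates contains the socle, so $v\le-1$.

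*The linear case with $t=3$ and $c\ge1$.* Here $\sigma=1$, $N\ge2$ and $m=N+1$. Choose distinct scalars $\mu_j$ for $j\in\mathbb Z/N$, and take $N$ of the columns to be
$$\mu_jx_jy_1+x_{j+1}y_2+x_jy_3 .$$
Put $w=y_1\wedge y_2$. Wedging these columns with $y_1$ and $y_2$ gives
$$x_j\,y_1\wedge y_3=-x_{j+1}w,\qquad x_j\,y_2\wedge y_3=\mu_jx_jw$$
in $\bigwedge^2M$. Wedging with $y_3$ then gives $(\mu_{j+1}-\mu_j)x_{j+1}w=0$. So $\bigwedge^2M$ vanishes in degrees $\ge1$.

*The remaining cases with $t\ge3$.* Use induction on $m$. Lemma 4.1 covers $c=0$, and in (R) we always have $v'\le-1$ by induction. If $t\ge4$, remove the last column.

Let $t=3$ with $\theta$ not linear, so that $a_m-b_1\ge2$. If $a_{m-1}\ge1$, remove column $m-1$. Then $\theta''$ is not linear, so $v''\le-1$.

If $a_{m-1}\le0$, admissibility forces $m=3$, $c=1$ and $b_2<0$. Remove the last column. Then $v''-2\beta\le-2$ by Proposition 4.2. ∎

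**Proposition 4.4.** *Let $\theta$ be strict and $t\ge2$.*

*(a) One has $u\le-1$ if $b_1<0$, or if $c\ge1$ and $\theta$ is not linear.*

*(b) One has $\tau\le a_m-1$ if $b_1<0$, or if $c\ge2$ and $\theta$ is not linear.*

*Proof.* **Case 1: all $b_i=0$.** Put $a=a_m\ge2$.

(a) Lower the columns $j<m$ with $a_j\ge2$. By Proposition 4.2, $u'+1-a_j\le-1$ at each step. So it suffices to treat $(0^t;1^{m-1},a)$.

If $c=1$, take the first $t-1$ columns to be $x_1y_i+x_2y_{i+1}$. Their maximal minors generate $\mathfrak m^{t-1}$. So $\operatorname{top}U^q\le t-2$, while $\sigma=t+a-3\ge t-1$. If $c\ge2$, remove the first column and use induction on $m$.

(b) Lower the same columns. At each step $\tau'+1-a_j\le a-1$ by Proposition 4.2, and $u'+a_j\le a-1$ by (a). So again it suffices to treat $(0^t;1^{m-1},a)$. For these types we prove $\tau\le a-1$ for all $m\ge2$ and $c\ge0$, by induction on $m$.

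If $c=0$, then $t\ge3$ and Lemma 4.1 applies.

If $t=m=2$, take $\varphi'$ to be the single column $x_1y_1+x_2y_2$, and choose the last column $s$ nonzero in $M'$. The ring $\operatorname{Sym}M'$ is a hypersurface domain, and $K^p(\varphi')$ resolves $S^pM'$. Hence
$$H_1(D^p(\varphi'))=\ker\big((x_1,x_2):S^pM'(-1)\to(S^pM')^2\big)=0 .$$
Also, $U^p(\varphi')$ is concentrated in degree $0$. Lemma 3.2 gives $\operatorname{top}T^p\le a$. As $\sigma=a-1$, we get $\tau\le1\le a-1$.

In the remaining cases with $t\ge2$, we have $m\ge3$ and $c\ge1$. Remove the first column, and note that $u'+1\le1\le a-1$.

**Case 2: $b_1<0$.** Use induction on $m$. Lemma 4.1 covers $c=0$.

If $c\ge1$, strictness gives $a_{m-1}\ge a_{t-1}\ge1$, so we can remove column $m-1$. By induction, $u'\le-1$ and $\tau'\le a_m-1$. Hence also $u'+a_{m-1}\le a_m-1$.

It remains to bound the terms in (R) coming from $\theta''$. We may assume that $\theta''$ has at least two rows. It is strict and not linear, and its last column has degree $a_m+\beta$. By induction or Case 1, $u''\le-1$.

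In the same way, $\tau''\le a_m+\beta-1$ if $c\ge2$ or $\beta=0$. If $c=1$ and $\beta\ge1$, Proposition 4.2 gives $\tau''-2\beta\le a_m-1$. So (R) proves both bounds. ∎

## 5. Proof of Theorem A

Normalize $\theta$. Outside the exceptional cases we prove, for general $\varphi$, the stronger statement
$$\operatorname{Hom}_A(M,M)_{\le0}=k,\qquad\operatorname{Ext}^1_A(M,M)_{\le0}=0.\tag{2}$$
Then (K1) gives $\dim W=\lambda$.

Both modules vanish in degrees below $b_1-a_m$, so (2) involves finitely many degrees. It is an open condition on standard matrices, because $A$ and $M$ vary in flat families. By flat base change, it is preserved when we adjoin variables to $R$.

**Part 1.** Suppose $\theta$ is not a linear type with $t=2$. For $d=1$, statement (2) follows from Proposition 4.3 and Lemma 2.1(a). Adjoining variables gives it for all $d\ge1$.

Now let $\theta$ be linear with $t=2$. For $d=2$ and general $\varphi$ we have $I_1(\varphi)=\mathfrak m$. So Lemma 2.1(a) gives (2) for $d=2$, and hence for all $d\ge2$. For $d=1$, the general member of $W$ is a general set of $c+1$ points in $\mathbb P^c$, and the stated values are in [K18, Example 4.13].

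**Part 2, with $a_{m-1}-b_1\ge2$.** Write $\varphi=[\varphi',s]$, where $s$ is the last column. The matrix $\varphi'$ is standard, of codimension $c-1\ge2$ and Krull dimension $1$. Its type is strict and not linear, and its invariant $\ell-N$ equals $\sigma-a_m$.

Put $p=c-2$. Propositions 4.2 and 4.4, applied to $\varphi'$, give
$$V^{c-3}(\varphi')_\nu=0,\qquad U^p(\varphi')_{\nu-a_m}=0,\qquad T^p(\varphi')_\nu=0$$
for each given $\nu\ge\sigma$ and general $\varphi'$. The first equality implies $E_\nu=0$.

The module $S^pM'$ is a twist of the canonical module of $R/I_t(\varphi')$, so it has depth one. Away from $\mathfrak m$, the element $s$ generates $M'$, because $M$ has finite length. Thus $s:S^pM'\to S^{p+1}M'$ is an isomorphism away from $\mathfrak m$, and so it is injective.

Lemma 3.2 now gives $T^p(\varphi)_\nu=0$. Lemma 2.1(b) yields (2).

**Part 2, with $\theta=(0^t;1^{m-1},a)$.** The socle degree of $A$ is $\sigma=t+a-2$, and the minors involving the last column have degree $t+a-1$. Hence
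$$I=I_t(\varphi')+\mathfrak m^{t+a-1}.$$

If $a=1$, then $I=\mathfrak m^t$. So $\dim W=0$, whereas $\lambda=(c-2)(t-1)(t+c)>0$.

If $a\ge2$, then $I$ and $I_t(\varphi')$ determine each other, since the latter is generated by the elements of $I$ of degree $t$. So $\dim W=\dim W'$, where $W'$ is the stratum of the linear matrix $\varphi'$. Its expected dimension is
$$\lambda'=tc(m-1)-t^2-(m-1)^2+1.$$
Part 1 (or [K18, Theorem 4.15] if $c=3$) gives the stated values, and shows $\dim W'\le\lambda'$. Finally, $\lambda=\lambda'+\dim M_a$, and $\dim M_a\ge\dim M'_a-1\ge t-1$ because $M'$ has depth one. ∎

**Remark.** Strictness cannot simply be dropped in part 2. Take $\theta=(0,2;1,3,3,3)$ and $N=3$. In suitable coordinates $x,y,z$, the general ideal is $x\mathfrak m+(yf,zf,h)$, with $f$ a cubic and $h$ a quartic in $y,z$. So $\dim W=2+3+2=7$, while $\lambda=10$.

## 6. Curves

In this section $d=2$, and types are normalized with $a_1\ge1$.

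First let $c=0$ and $t\ge2$, so $N=2$. For general $\varphi$ the ideal $I_{t-1}(\varphi)$ is $\mathfrak m$-primary, as a bidiagonal matrix shows. Writing $\Gamma^2$ for the divided square, the complex
$$0\to\Gamma^2G\to G\otimes F\to\textstyle\bigwedge^2F\to0$$
is exact away from $\mathfrak m$. By the acyclicity lemma it resolves the finite length module $\bigwedge^2M$. So $\operatorname{top}\bigwedge^2M\le2a_m-2$, and
$$v\le2a_m-\ell\le a_m-\sum_{j<m}a_j\qquad(c=0).\tag{3}$$

**Lemma 6.1.** *If $c\ge1$, then $v\le1$.*

*Proof.* Use induction on $m$, and then on $\sum a_j$. For the last column we have $v'\le a_m$, by induction or by (3). Lower this column if $a_m\ge2$, and remove it if $a_m=1$. ∎

**Lemma 6.2.** *Let $1\le c\le3$ and $b_1<0$. Let $\theta^+$ be obtained by replacing $b_1$ by $b_1+1$. Then*
$$v\le\max\big(v^+-1,\ 1+2b_1-(c-1)b_2\big).$$

*Proof.* Multiply the corresponding row of a general matrix of type $\theta^+$ by a linear form $x$. Let $P$ be the cokernel of the other $t-1$ rows over $R/(x)$. The map $y_1^+\mapsto xy_1$ induces a map $\bigwedge^2M^+\to\bigwedge^2M$ of degree zero. Its cokernel is a quotient of $P(-b_1)$.

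The module $P$ has finite length over a polynomial ring in $N-1=c+1$ variables. The last term of its Buchsbaum–Rim resolution is generated in degrees at most $\ell+b_1-(c-1)b_2$. So $P(-b_1)$ vanishes above degree $\sigma+1+2b_1-(c-1)b_2$. Since $\sigma^+=\sigma-1$, the claim follows. ∎

**Lemma 6.3.** *One has $v(0,0;2,2,2)\le0$, and $v(0^t;2^4)\le-1$ for $t=2,3,4$.*

*Proof.* *Two rows.* For $(0,0;2,2,2)$, take entries generating $(x_1,x_2)^2+(x_3,x_4)^2$. The quotient has top degree $2=\sigma$, so $v\le0$.

For $(0,0;1,2,2,2)$, take entries generating $(x_1,x_2)+(x_3,x_4,x_5)^2$. The top degree is $1$ and $\sigma=2$, so $v\le-1$. Now (L) gives $v(0,0;2^4)\le-1$.

For the other two cases, note that if the columns include all $g_iy_i-g_{i+1}y_{i+1}$ for $i<t$, then
$$g_i\,y_i\wedge y_j=0\quad\text{in }\textstyle\bigwedge^2M\text{, for all }i,j.\tag{4}$$

*Three rows.* Here $N=4$ and $\sigma=4$. Form two such columns from a general basis $g_1,g_2,g_3$ of $k[x_1,x_2]_2$. Form the other two from a general basis $g'_1,g'_2,g'_3$ of $k[x_3,x_4]_2$ and a general basis $y'_1,y'_2,y'_3$ of $F_0$.

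By (4), both $(x_1,x_2)^3$ and $(x_3,x_4)^3$ kill $\bigwedge^2M$. Moreover $g_ig'_j$ kills $y_i\wedge F_0+y'_j\wedge F_0=\bigwedge^2F_0$. These forms span $R_4$, so $(\bigwedge^2M)_4=0$.

*Four rows.* Here $N=3$ and $\sigma=5$. Take four general conics $C_i=V(g_i)$, meeting pairwise in $24$ distinct points. Use the three columns above and a fourth column $\sum h_iy_i$, with $h_i$ quadrics.

By (4), $(\bigwedge^2M)_5$ is a quotient of $\bigoplus_{i<j}(R/(g_i,g_j))_5=k^{24}$, the space of values at these points. The fourth column contributes the relations
$$\big((f_ih_j-f_jh_i)(z)\big)_{z\in C_i\cap C_j},\qquad f_1,\dots,f_4\in R_3 .$$
We show that these span $k^{24}$ for suitable $h_i$.

Take $h_2=g_3$, $h_3=g_4$ and $h_4=g_2$. Choose $h_1$ to cut on $C_1$ exactly one point of $C_2$, one point of $C_3$ and two points of $C_4$. The four sets $Z_i=C_i\cap V(h_i)$ are disjoint and have four points each.

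At a point $z\in Z_i\cap C_j$, the relation has value $\pm f_i(z)h_j(z)$, with $h_j(z)\ne0$. Cubics separate four points, so these $16$ values can be prescribed arbitrarily.

The other eight points lie in the sets $C_1\cap C_j$, with at most three in each. Take $f_1=0$ and $f_j=h_jl_j$ for $j\ge2$, with $l_j$ linear. This relation vanishes at the first $16$ points. At the remaining points of $C_1\cap C_j$ it has value $-h_1h_jl_j$, and $h_1h_j\neq0$ there. No three points of a smooth conic are collinear, so these values are also arbitrary. ∎

**Proposition 6.4.** *If $c\ge1$, $m\ge4$ and $a_1\ge2$, then $v\le-1$.*

*Proof.* Use induction on $m$. While $a_m\ge3$, lower the last column. At each step $v'\le a_m-2$, by Lemma 6.1 or (3). So we may assume that all $a_j=2$.

If $m\ge5$, remove a column. Then $v''\le-1$ by induction, and $v'\le-1$ by induction or (3).

Let $m=4$, so $c=5-t$. Use induction on $-\sum b_i$, starting from Lemma 6.3. When $b_1<0$, the second term in Lemma 6.2 is at most $-1$, except for $b=(-1,-1,0)$.

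In that case remove a column. Then $\theta'=(-1,-1,0;2,2,2)$, and two applications of Lemma 6.2, followed by Lemma 6.1, give $v'\le-1$. Also $\theta''=(0,0;3,3,3)$. Lowering its three columns and using Lemmas 6.1 and 6.3 gives $v''\le0$. Since $c=2$ and $\beta=1$, (R) gives $v\le-1$. ∎

**Proof of Theorem B.** We have $m=t+c-1\ge4$. By Proposition 6.4, for general $\varphi$ the module $\bigwedge^2M$ has finite length and $V^{c-3}(\varphi)_\sigma=0$. Lemma 2.1(a) gives (H0), (H1) and (H2). Now apply (K2). ∎

## 7. Entries of one degree

Let $\theta=(0^t;e^m)$ with $e\ge2$, and let $d\in\{0,1\}$. By Theorem A,
$$\dim W=\lambda=tm\dim R_e-t^2-m^2+1 .$$

### 7.1. Proof of Theorem C(1)

Here $N=3$ and $m=t+2$. By semicontinuity we may take $\varphi$ general. Put
$$n_\nu=\dim\operatorname{Hom}_R(I,A)_\nu=\dim\operatorname{Ext}^1_R(A,A)_\nu .$$
Since $A$ has finite length, $\operatorname{Ext}^i_R(A,A)_0$ is dual to $\operatorname{Ext}^{3-i}_R(A,A)_{-3}$. So the alternating sum of the dimensions of the $\operatorname{Ext}^i_R(A,A)_0$ is $1-n_0+n_{-3}$.

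We compute the same sum from the Eagon–Northcott resolution. After $R$, its terms have ranks $\binom{t+2}2$, $\rho$, $\binom{t+1}2$, and are generated in degrees $te$, $(t+1)e$, $(t+2)e$. In these degrees $A$ has dimensions
$$\binom{te+2}2-\binom{t+2}2,\qquad\binom{t+1}2\binom{e-1}2,\qquad0 .$$
The last two values follow from $\omega_A=S^2M((t+2)e-3)$. Therefore
$$n_0-n_{-3}=\binom{t+2}2\left[\binom{te+2}2-\binom{t+2}2\right]-\rho\binom{t+1}2\binom{e-1}2=\tfrac34\rho(\rho+1)(e-1).$$

By (2), statement (K1) applies to $\varphi$ over the polynomial ring $R[w]$. Consider the first-order perturbations $w^3\chi$ of $\varphi$, where $\chi$ has entries in $R_{e-3}$. They inject into $\operatorname{Ext}^1_{R[w]}(M[w],M[w])_0$, because the trivial perturbations come from constant row and column operations and do not involve $w$. Their images under the injective map of (K1) lie in $w^3\operatorname{Hom}_R(I,A)_{-3}$. Hence $n_{-3}\ge\rho\binom{e-1}2$.

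Finally $\lambda=\rho\binom{e+2}2-2\rho-3$, so
$$n_0-\lambda\ge\tfrac34\rho(\rho+1)(e-1)-3\rho e+2\rho+3=(\rho-3)\left(\tfrac34\rho(e-1)-1\right).\qquad∎$$

### 7.2. A criterion independent of $t$

**Proposition 7.1.** *Suppose that $c+3$ general forms $f_1,\dots,f_{c+3}\in R_e$ have only Koszul syzygies in degree $2e$. Then $\overline W$ is a generically smooth component of $\operatorname{GradAlg}(H)$, for every $t\ge2$.*

*Proof.* Let $\psi$ be a general linear $t\times m$ matrix in variables $z_1,\dots,z_{c+3}$, and put $\varphi=\psi(f)$. Both matrices are standard. Indeed this is an open condition, and it holds for a band matrix in $z_1,\dots,z_c$ with $f_i=x_i^e$ for $i\le c$.

The ideal $I_{t-1}(\psi)$ has height $\min(2c+2,c+3)=c+3$. So Lemma 2.1(a) applies to $\psi$, with Krull dimension $3$.

Let $Q=\operatorname{Sym}_k(R_e)$, with $Q_1=R_e$. The $f_i$ are linearly independent, so we may identify $z_i$ with the variable $f_i\in Q_1$. By flat base change, $\psi$ satisfies (H0), (H1) and (H2) over $Q$. With $I_Q=I_t(\psi)Q$, statement (K2) gives
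$$\dim\operatorname{Hom}_Q(I_Q,Q/I_Q)_0=tm\dim R_e-t^2-m^2+1=\lambda .$$

Since $c\ge3$, we have $\operatorname{Hom}_R(I,I)=\operatorname{Hom}_R(I,R)=R$ and $\operatorname{Ext}^1_R(I,R)=0$. So $\operatorname{Hom}_R(I,A)\cong\operatorname{Ext}^1_R(I,I)$. The same holds over $Q$.

The Eagon–Northcott resolution of $I_Q$ is linear, with terms $B_i\otimes_kQ(-t-i)$. Substituting $f$ for $z$ in its matrices gives the resolution of $I$. Put $C^j=\bigoplus_i\operatorname{Hom}_k(B_i,B_{i-j})$. Computing with the endomorphism complexes of the two resolutions, $\operatorname{Ext}^1_Q(I_Q,I_Q)_0$ and $\operatorname{Ext}^1_R(I,I)_0$ are the middle homologies of
$$C^0\to C^1\otimes Q_1\to C^2\otimes Q_2\qquad\text{and}\qquad C^0\to C^1\otimes R_e\to C^2\otimes R_{2e}.$$

The first maps agree. The second map on the left lands in $C^2\otimes(z_1,\dots,z_{c+3})_2$. The hypothesis says exactly that $(z_1,\dots,z_{c+3})_2\to R_{2e}$ is injective. So the second maps have the same kernel.

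Thus $\dim\operatorname{Hom}_R(I,A)_0=\lambda=\dim W$, which proves the claim. ∎

If $(c,d)\neq(3,0)$, then $N\ge4$ and $c+3\le N+3$. The injectivity just used passes to subsets of the forms. So Theorem C(2) follows from the next proposition, which is a case of Fröberg's conjecture. For recent results in lower degrees, see [BDL].

### 7.3. Syzygies of $N+3$ general forms

**Proposition 7.2.** *Let $\operatorname{char}k=0$, $N\ge4$ and $e\ge2$. There is an absolute constant $e_0$ such that, if $N\ge18$ or $e\ge e_0$, then $N+3$ general forms of degree $e$ have only Koszul syzygies in degrees $\le2e$.*

Call $(d_1,\dots,d_r;D)$ *good* if the first Koszul homology of general forms of degrees $d_i$ vanishes in degrees $\le D$. By semicontinuity, one example suffices.

Stanley's theorem [St] says that, in characteristic zero, powers of a general linear form act with maximal rank on a monomial artinian complete intersection. Hence, in $N$ variables,
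$$(d_1,\dots,d_{N+1};D)\ \text{ is good if }\ 2D\le\textstyle\sum d_i-N.\tag{5}$$

We need one lemma in four variables.

**Lemma 7.3.** *Let $N=4$, $\operatorname{char}k=0$ and $n,n'\ge j$. Let $P\subset R_{n+n'}$ be a subspace of codimension greater than $\binom{j+2}3$. Then the cone $\{(g,r)\in R_n\times R_{n'}:gr\in P\}$ has codimension at least $j+1$.*

*Proof.* The dimension of the cone is upper semicontinuous in $P$ and invariant under $GL_4$. So we may replace $P$ by a Borel-fixed point of its orbit closure. Then $P$ is spanned by a strongly stable set of monomials.

Only $\binom{j+2}3$ monomials have degree less than $j$ in $x_1,x_2,x_3$. So some monomial outside $P$ has degree at least $j$ in these variables. By strong stability, $x_3^ix_4^{n+n'-i}\notin P$ for all $i\le j$.

For $g,r\in k[x_3,x_4]$, the condition $gr\in P$ therefore forces $x_3^{j+1}\mid gr$. This has codimension $j+1$. Finally, the codimension of a cone is at least that of any linear section, taken inside the linear subspace. ∎

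*Proof of Proposition 7.2.* Adjoining a variable together with its $e$-th power preserves the assertion. By (5), $(e^7;2e)$ is good in six variables. Three such systems in disjoint sets of variables give the case $N=18$, by the Künneth formula. So it remains to show that $(e^7;2e)$ is good in four variables for all large $e$.

**Step 1: a reduction.** Let $s\ge1$ with $d_1,d_2,d_3>s$. Assume that

- (i) $d_4+\dots+d_7-2D\ge4-s$;
- (ii) $(d_1-s,d_2-s,d_3-s,d_4,\dots,d_7;D-s)$ is good.

Take general forms $q$ of degree $s$, $g_i$ of degree $d_i-s$ for $i\le3$, and $f_i$ of degree $d_i$ for $i\ge4$. Put $f_i=qg_i$ for $i\le3$.

A syzygy $\sum h_if_i=0$ of degree $\nu\le D$ gives a syzygy of $(q,f_4,\dots,f_7)$. By (i) and (5), that syzygy is Koszul. So after subtracting Koszul syzygies of $f$, we may assume that $q$ divides $h_4,\dots,h_7$.

Now divide by $q$ and apply (ii). We find that the Koszul homology $H_1(f)_\nu$ is spanned by multiples of the three syzygies $g_jf_i-g_if_j=0$ with $i<j\le3$. Their multiples by $q$ are Koszul. So $H_1(f)_\nu$ is a quotient of
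$$\mathcal U_\nu=\bigoplus_{i<j\le3}(R/q)_{\nu-d_i-d_j+s}.$$
In particular, $(d_1,\dots,d_7;D)$ is good if $\mathcal U_D=0$.

More generally, put $\bar R=R/(q,f_4,\dots,f_7)$. We claim that $(d_1,\dots,d_7;D)$ is good provided that

- (iii) for general $g_i$ and general $r_i\in R_{d_i}$, the map
$$\mathcal U_D\to\bar R_D,\qquad(u_{ij})\mapsto\sum u_{ij}(g_jr_i-g_ir_j),$$
is injective.

Multiplying by a power of a general linear form shows that (iii) implies the same injectivity in each degree $\nu\le D$.

Deform $f_i$ to $f_i+\varepsilon r_i$ for $i\le3$. The map $\bigoplus R_{\nu-d_i}\to R_\nu$ becomes $\mu_0+\varepsilon\mu_1$. For general $\varepsilon$, its rank exceeds that of $\mu_0$ by at least the rank of the induced map $\mu_1:\ker\mu_0\to\operatorname{coker}\mu_0$. By (iii), this last rank is at least $\dim\mathcal U_\nu$.

So the general kernel has dimension at most that of the space of Koszul syzygies at $\varepsilon=0$. The space of Koszul syzygies for general $\varepsilon$ is at least as large. This proves the claim.

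**Step 2: the Fano plane.** Identify $\{1,\dots,7\}$ with the points of the Fano plane. A *round* applies Step 1, with a fixed $s$, to the seven lines $L$ in turn, in place of $\{1,2,3\}$. It replaces $(\delta^7;D)$ by $((\delta-3s)^7;D-7s)$.

Two distinct lines meet in exactly one point. Hence, when we reach the line $L$:

- the number $\sum_{i\notin L}d_i-2D$ has the value it had at the start of the round;
- for distinct $i,j\in L$, the number $d_i+d_j-D$ is at least its value at the start of the round.

**Step 3: $(\delta^7;D)$ is good if $\delta\ge1$ and $D\le2\delta-5$.** This is trivial if $D<\delta$. Otherwise $\delta\ge5$, and we perform a round with $s=1$. By Step 2, condition (i) holds and $\mathcal U_D=0$ at every stage. The round ends at $((\delta-3)^7;D-7)$, which satisfies the same inequality. Induction on $D$ finishes this step.

**Step 4: $(e^7;2e)$ is good for large $e$.** Perform a round with $s=5$. It ends at $((e-15)^7;2e-35)$, which is good by Step 3. At each stage, after renumbering so that $L=\{1,2,3\}$, we have
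$$d_4+\dots+d_7=2D,\qquad e-15\le d_i\le e,\qquad2e-30\le D\le2e .$$
So (i) holds. The components $u_{ij}$ of elements of $\mathcal U_D$ have degree at most $5$, so $\dim\mathcal U_D$ is bounded independently of $e$. It remains to prove (iii) for large $e$.

For large $\nu$ we have $\dim(R/q)_\nu=\frac52\nu(\nu-1)+5$. Hence
$$\dim\bar R_D\ge\dim(R/q)_D-\sum_{i\ge4}\dim(R/q)_{D-d_i}=5e+O(1).$$

Let $h$ be any form of degree at most $5$ not divisible by $q$. We claim that $\dim(\bar R/h\bar R)_D\le\dim R_{36}$. This is clear if $h$ is constant. Otherwise $q,h$ is a regular sequence, since $q$ is irreducible. The ideal $(f_4,\dots,f_7)$ is $\mathfrak m$-primary and generated in degrees $\le e$, so two of its forms of degree $e$ extend this regular sequence. The resulting complete intersection has socle degree at most $2e+6\le D+36$. The symmetry of its Hilbert function gives the claim.

Thus the kernel $P_h$ of the multiplication map $h:R_{D-\deg h}\to\bar R_D$ has codimension at least $5e-O(1)$, uniformly in $h$.

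For $0\ne u\in\mathcal U_D$, let $Z_u$ be the cone of tuples $(g_i,r_i)_{i\le3}$ for which $u$ lies in the kernel of the map in (iii). Say $h=u_{12}\neq0$. Setting all coordinates except $g_2$ and $r_1$ to zero cuts $Z_u$ down to $\{g_2r_1\in P_h\}$.

By Lemma 7.3, the codimension of $Z_u$ tends to infinity with $e$, uniformly in $u$. For large $e$ it exceeds $\dim\mathbb P(\mathcal U_D)$. Then a general tuple lies in no $Z_u$, which is (iii).

This proves Proposition 7.2, and with it Theorem C. ∎
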